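\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{claim}[definition]{Claim}
\newtheorem{remark}[definition]{Remark}

\title{On the homotopy types of disk complexes\\ of Heegaard surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper, we study Bachman's question on the homotopy and homology groups of disk complexes. We show that the suspension of any finite simplicial complex is a homotopy retract of the disk complex of a minimal genus Heegaard surface in a closed hyperbolic $3$-manifold. In particular, the disk complex of a topologically minimal surface can have any finite abelian group in its homology, and need not be homotopy equivalent to a wedge of spheres. We also determine all the finite connected homotopy retracts of disk complexes of Heegaard surfaces: they are the co-H-spaces.
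\end{abstract}

\tableofcontents

\part{Introduction and background}

\section{Introduction}

Bachman \cite{Ba} defined the {\it topological index} of a surface in a $3$-manifold by means of its disk complex, as a topological counterpart of the Morse index of a minimal surface. Incompressible, strongly irreducible and critical surfaces are the surfaces of index $0$, $1$ and $2$, respectively.

For a Heegaard splitting $V\cup_F W$ of a closed orientable $3$-manifold, the {\it disk complex} $\Gamma(F)$ has a vertex for each isotopy class of essential disks in $V$ or in $W$, and its simplices correspond to collections of disjoint disks. The surface $F$ is {\it topologically minimal} if $\Gamma(F)$ is not contractible, and its index is then the least $n$ for which $\pi_{n-1}(\Gamma(F))$ is non-trivial. (See Section~\ref{sec-pre} for precise definitions.) The index only records where the first non-trivial homotopy group occurs. In the last section of \cite{Ba}, Bachman asks what information lies in the rank of this group, in the other homotopy groups, and in the homology groups of the disk complex.

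Earlier work has found spheres in disk complexes. Bachman and Johnson \cite{BJ}, Lee \cite{Le1,Le2}, and Campisi and Rathbun \cite{CR} obtained topologically minimal surfaces by exhibiting essential spheres, typically as retracts. Campisi and Torres \cite{CT} describe the disk complex of the genus-$g$ Heegaard surface of $S^3$, $g\ge 2$, as a wedge of $(2g-2)$-spheres. To our knowledge, no disk complex was known to have torsion in its homology, or to have a non-trivial homotopy type other than that of a wedge of spheres.

Our aim is to determine which finite homotopy types can be found in this way. We write $\Sigma K$ for the unreduced suspension of $K$.

\begin{theorem}\label{thm-1}
Let $K$ be a non-empty finite simplicial complex. For every sufficiently large integer $g$, there exist infinitely many closed orientable hyperbolic $3$-manifolds of Heegaard genus $g$, each of which has a genus-$g$ Heegaard surface $F$ satisfying the following.
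\begin{itemize}
\item[{\rm (1)}] $\Gamma(F)$ retracts onto a full subcomplex which is homotopy equivalent to $\Sigma K$.
\item[{\rm (2)}] For each $q\ge 1$, the group $H_q(\Gamma(F))$ contains the direct sum of infinitely many copies of $H_q(\Sigma K)$. The same holds for $\pi_q$ when $q\ge 2$.
\end{itemize}
\end{theorem}

Theorem~\ref{thm-1} leads to a complete list of the finite connected retracts. A space $X$ is a {\it homotopy retract} of $Y$ if the identity of $X$ factors through $Y$ up to homotopy. A pointed space $X$ is a {\it co-H-space} if there is a map $X\to X\vee X$ whose compositions with both projections are homotopic to the identity.

\begin{theorem}\label{thm-2}
A finite connected CW complex is a homotopy retract of the disk complex of some Heegaard surface of genus at least $2$ in a closed orientable $3$-manifold if and only if it is a co-H-space. When it is, the manifold can be chosen to be hyperbolic and the surface to have minimal genus.
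\end{theorem}

For the homology groups and the higher homotopy groups in Bachman's question, we obtain the following answer. It shows that even the smallest index available to a weakly reducible surface does not limit what the higher groups can contain.

\begin{corollary}\label{cor-3}
Let $A_2,\dots,A_d$ be finitely generated abelian groups. There is a minimal genus Heegaard surface $F$ of topological index $2$ in a closed hyperbolic $3$-manifold such that
\begin{itemize}
\item[{\rm (1)}] $\pi_1(\Gamma(F))$ is a free group of infinite rank,
\item[{\rm (2)}] $A_q$ is a direct summand of both $H_q(\Gamma(F))$ and $\pi_q(\Gamma(F))$ for $3\le q\le d$, and $A_2$ is a direct summand of both $H_2(\Gamma(F))$ and $\pi_2(\Gamma(F))$, and
\item[{\rm (3)}] $\Gamma(F)$ is not homotopy equivalent to a wedge of spheres, or even to a wedge of Moore spaces.
\end{itemize}
\end{corollary}

\begin{remark}
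{\rm
The retraction in Theorem~\ref{thm-1} sends each disk to one of finitely many chosen disks, according to the position of an outermost subdisk. This follows \cite{BJ,Le1,Le2}. To force two disks to meet, we use large Dehn twists and a form of the Casson--Gordon rectangle condition (see \cite{Ko}, and see \cite{KT} for a version with general disk systems). Splittings with a single weak reducing pair were constructed by E \cite{E}. The new step here is to impose the rectangle condition on an arbitrary prescribed set of pairs of disks, while all the other pairs stay disjoint.
}
\end{remark}

\begin{remark}
{\rm
We do not compute the whole homotopy type of $\Gamma(F)$. When $K$ is connected and not acyclic, Theorem~\ref{thm-1} gives only an upper bound for the index of $F$. In particular, we do not decide whether the {\it first} non-trivial homotopy group of a disk complex can have torsion, or which ranks it can have.
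}
\end{remark}

\section{Preliminaries}\label{sec-pre}

In this section, $S$ is a closed oriented surface of genus at least $2$. A {\it curve} is an essential simple closed curve, usually considered up to isotopy. A {\it multicurve} is a union of disjoint, pairwise non-isotopic curves. We write $\iota(\cdot,\cdot)$ for the geometric intersection number, $d_S$ for the distance in the curve complex, and $T_\gamma$ for the product of the right-handed Dehn twists about the components of a multicurve $\gamma$.

\subsection{Disk complexes}

Let $V$ be a handlebody bounded by $S$. A {\it meridian} of $V$ is a curve which bounds a disk in $V$. The meridians span a subcomplex $\mathcal{D}(V)$ of the curve complex, and $\mathcal{D}(V)$ is contractible by \cite{Mc}. For a homeomorphism $\psi$ of $S$, we denote by $\psi(V)$ the handlebody bounded by $S$ whose meridians are the images of those of $V$.

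For a Heegaard splitting $V\cup_S W$, the vertex set of $\Gamma(S)$ is the disjoint union of the vertex sets of $\mathcal{D}(V)$ and $\mathcal{D}(W)$. Finitely many vertices span a simplex if their pairwise intersection numbers are zero.

\begin{lemma}\label{lem-susp}
Let $L$ be a simplicial complex whose vertices are divided into two sets, spanning contractible full subcomplexes $L_1$ and $L_2$. Let $Z$ be the union of the cells $\sigma\times\tau$, where $\sigma$ and $\tau$ are simplices of $L_1$ and $L_2$ which together span a simplex of $L$. Then $L\simeq\Sigma Z$.
\end{lemma}

\begin{proof}
Let $t:L\to[0,1]$ be the simplicial map which is $0$ on $L_1$ and $1$ on $L_2$. The sets $\{t\le 1/2\}$ and $\{t\ge 1/2\}$ are subcomplexes of a subdivision of $L$, and they deformation retract onto $L_1$ and $L_2$. So they are contractible. Their union is $L$ and their intersection is $Z$.
\end{proof}

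Let $K$ be a simplicial complex with vertices $1,\dots,m$ and maximal simplices $\sigma_1,\dots,\sigma_n$. Define $\Gamma_K$ to be the flag complex with vertices $x_1,\dots,x_m,y_1,\dots,y_n$ in which any two $x_i$'s are adjacent, any two $y_j$'s are adjacent, and $x_i$ is adjacent to $y_j$ exactly when $i\in\sigma_j$. The following is a well-known form of Dowker's construction \cite{Do}.

\begin{lemma}\label{lem-dowker}
$\Gamma_K\simeq\Sigma K$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem-susp} to the two simplices spanned by the $x_i$'s and by the $y_j$'s. The first projection is a piecewise linear map of $Z$ onto $K$. The preimage of an interior point of a simplex $\sigma$ is the simplex spanned by $\{y_j\mid\sigma\subset\sigma_j\}$. A piecewise linear map of compact polyhedra with contractible point preimages is a homotopy equivalence, so $Z\simeq K$.
\end{proof}

\subsection{Waves and Whitehead graphs}

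A {\it cut system} of $V$ is a multicurve $A$ of meridians which cuts $S$ into a connected planar surface $S_A$. Each component of $A$ gives two boundary components of $S_A$, called its {\it sides}.

Let $c$ be a curve in minimal position with $A$. The {\it Whitehead graph} $\Omega_A(c)$ has the sides as its vertices, and two distinct sides are adjacent if some arc of $c$ in $S_A$ joins them. A graph is {\it $2$-connected} if it is connected and stays connected after any one vertex is deleted.

Let $d$ be a meridian which is not a component of $A$, in minimal position with $A$. If $d$ meets $A$, a {\it wave} of $d$ is an arc of $d$ in $S_A$ with both ends on one side, which we call the {\it base} of the wave. The outermost disk argument shows that a wave exists. If $d$ misses $A$, we regard $d$ itself as a wave with no base. In both cases a wave cuts $S_A$ in two, and divides the sides other than the base into two non-empty sets. We say that it {\it separates} two sides if one lies in each set.

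The next lemma goes back to Whitehead \cite{Wh} (see also \cite{St}).

\begin{lemma}\label{lem-wh}
If a curve $\delta$ meets every meridian of $V$ essentially, then $\Omega_X(\delta)$ is $2$-connected for some cut system $X$ of $V$.
\end{lemma}

\begin{proof}
Choose $X$ to minimize $\iota(\delta,X)$. If $\Omega_X(\delta)$ were disconnected, some simple closed curve in $S_X$ would miss $\delta$ and separate the sides non-trivially. It would be a meridian, which is impossible.

Suppose that deleting a side $s$ of $x\in X$ disconnects the graph. Let $\bar s$ be the other side of $x$, and let $\Theta$ be a resulting component which does not contain $\bar s$. Take a regular neighborhood of the union of $s$, the sides in $\Theta$, and the arcs of $\delta$ with an end in $\Theta$. One component $x'$ of its frontier separates $s$ from $\bar s$. At least one arc joins $s$ to $\Theta$, so $\iota(\delta,x')<\iota(\delta,x)$. Replacing $x$ by $x'$ gives a cut system, contrary to minimality.
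\end{proof}

\subsection{Lifts of Dehn twists}

Fix a hyperbolic metric on $S$, and represent curves by geodesics. A lift $\psi$ to $\mathbb{H}^2$ of a homeomorphism of $S$ extends to the circle at infinity. For a geodesic $\ell$, we write $\psi(\ell)$ for the geodesic joining the images of the endpoints of $\ell$.

A geodesic $\ell$ lies {\it between} two disjoint geodesics if it equals one of them or separates them. In that case, every geodesic crossing both of them crosses $\ell$. Crossing and betweenness depend only on endpoints, so they are preserved by $\psi$.

\begin{lemma}\label{lem-twist}
Let $\gamma$ be a multicurve and $\tilde\gamma$ a lift of one of its components. Let $\ell_1,\ell_2,\ell_1',\ell_2'$ be geodesics which cross $\tilde\gamma$. For every sufficiently large $N$, there is a lift $\psi$ of $T_\gamma^N$ such that each of $\psi(\ell_1'),\psi(\ell_2')$ crosses each of $\ell_1,\ell_2$.
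\end{lemma}

\begin{proof}
Represent $T_\gamma$ by a map supported in thin collars of $\gamma$. Let $R_-$ and $R_+$ be the two regions adjacent to $\tilde\gamma$ in the complement of the preimage of $\gamma$. There is a lift $\tilde T$ which, away from the collars, is the identity on $R_-$ and agrees on $R_+$ with a generator $\tau$ of the stabilizer of $\tilde\gamma$.

Let $p_-$ and $p_+$ be the endpoints of $\ell_1'$ or of $\ell_2'$, with $p_\pm$ on the side of $R_\pm$. Either $p_-$ is fixed by $\tilde T$, or it lies in a closed interval which is cut off by another boundary geodesic of $R_-$ and is invariant under $\tilde T$. Such an interval contains no endpoint of $\tilde\gamma$. Hence the points $\tilde T^N(p_-)$ stay in a compact set missing the endpoints of $\tilde\gamma$. The same holds for the points $\tau^{-N}\tilde T^N(p_+)$.

Put $\psi_N=\tau^{-\lfloor N/2\rfloor}\tilde T^N$. Then $\psi_N(p_-)$ and $\psi_N(p_+)$ converge to the repelling and the attracting fixed points of $\tau$, respectively. Thus $\psi_N(\ell_1')$ and $\psi_N(\ell_2')$ converge to $\tilde\gamma$, and they eventually cross $\ell_1$ and $\ell_2$.
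\end{proof}

\begin{lemma}\label{lem-inherit}
Let $A$ be a cut system, and suppose that a curve $c$ meets a component $\alpha$ of a multicurve $\gamma$ essentially. Then $\Omega_A(\alpha)\subset\Omega_A(T_\gamma^N(c))$ for every sufficiently large $N$.
\end{lemma}

\begin{proof}
Lift an arc of $\alpha$ representing an edge of $\Omega_A(\alpha)$. Its ends lie on two boundary geodesics $\ell_1,\ell_2$ of a region $R$ complementary to the preimage of $A$. By Lemma~\ref{lem-twist}, some lift of $T_\gamma^N(c)$ crosses both $\ell_1$ and $\ell_2$ for large $N$. As $R$ is convex, the segment between the two crossings lies in $R$, and it represents the same edge.
\end{proof}

\section{Handlebodies for the proof of Theorem~\ref{thm-1}}\label{sec-hb}

From now until the end of Section~\ref{sec-eye}, $K$ is a fixed complex with vertices $1,\dots,m$ and maximal simplices $\sigma_1,\dots,\sigma_n$.

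\subsection{A system of curves}

Let $F$ be a closed oriented surface of genus $g$. We take the following curves on $F$, in general position:
\begin{itemize}
\item $a_i$, $\alpha_i$, $e_i^1$, $e_i^2$, $e_i^3$ for $1\le i\le m$,
\item $b_j$, $\beta_j$, $\bar e_j^1$, $\bar e_j^2$, $\bar e_j^3$ for $1\le j\le n$,
\item $c_{ij}$ for each pair $(i,j)$ with $i\notin\sigma_j$, and one more curve $u_0$.
\end{itemize}
They are required to satisfy the following.
\begin{itemize}
\item[(C1)] $\alpha_i$ meets $a_i$ in two points of the same sign, and $\beta_j$ meets $b_j$ in two points of the same sign.
\item[(C2)] $c_{ij}$ meets $\alpha_i$ once and $\beta_j$ once.
\item[(C3)] $e_i^k$ meets $a_i$ once, and $\bar e_j^k$ meets $b_j$ once.
\item[(C4)] There are no other intersections, and the union of all the curves has connected complement.
\end{itemize}
Such curves exist whenever $g$ is large enough. Indeed, plumb oriented annuli according to (C1)--(C3), and glue a connected surface of any desired genus along the whole boundary.

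The curves $a_i$ and $b_j$ are all disjoint. So we can fix a Lagrangian subspace $\Lambda$ of $H_1(F;\mathbb{Z}/2)$ which contains all their classes.

Let $\hat F$ be obtained by cutting $F$ along $a_1,\dots,a_m$ and attaching $2m$ disks, which we call {\it caps}. By (C1), the curve $\alpha_i$ is cut into two arcs $p_i$ and $q_i$, each joining the two caps of $a_i$. Connecting them across these caps gives a simple closed curve $u_i$ on $\hat F$. By (C4), the complement of $u_0\cup u_1\cup\dots\cup u_m$ in $\hat F$ is connected. In particular, $\hat F$ has genus at least $2$.

\begin{proposition}\label{prop-V}
There is a handlebody $V$ bounded by $F$, with a cut system $A=\{a_1,\dots,a_m\}\cup X$, which satisfies the following.
\begin{itemize}
\item[{\rm (V1)}] For each $i$, the subgraph $\Omega_i$ of $\Omega_A(\alpha_i)$ spanned by the sides of $X\cup\{a_i\}$ is $2$-connected.
\item[{\rm (V2)}] Let $V_0$ be the handlebody bounded by $\hat F$ obtained by cutting $V$ along the disks bounded by $a_1,\dots,a_m$. Then $d_{\hat F}(u_0,\mathcal{D}(V_0))\ge 3$.
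\item[{\rm (V3)}] The kernel of $H_1(F;\mathbb{Z}/2)\to H_1(V;\mathbb{Z}/2)$ is $\Lambda$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose a curve $\delta$ on $\hat F$ which meets each of $u_0,\dots,u_m$ once. The quotient $\Lambda/\langle a_1,\dots,a_m\rangle$ is a Lagrangian of $H_1(\hat F;\mathbb{Z}/2)$. Let $U'$ be a handlebody bounded by $\hat F$ which has this Lagrangian as its kernel.

By \cite{He}, there are curves arbitrarily far from $\mathcal{D}(U')$. The mapping classes acting trivially on mod $2$ homology form a subgroup of finite index, so the orbit of $\delta$ under this subgroup is coarsely dense in the curve complex. Moving $U'$ by a suitable element of the subgroup, we get a handlebody $U$ with the same kernel and with $d_{\hat F}(\delta,\mathcal{D}(U))\ge 5$.

By Lemma~\ref{lem-wh}, $U$ has a cut system $X'$ for which $\Omega_{X'}(\delta)$ is $2$-connected. By Lemma~\ref{lem-inherit}, there is an even integer $N_0$ such that $\Omega_{X'}(T_\delta^{N_0}(u_i))$ is $2$-connected for all $i$. Put
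$$V_0=T_\delta^{-N_0}(U),\qquad X=T_\delta^{-N_0}(X').$$
Then each $\Omega_X(u_i)$ is $2$-connected. We also have $d_{\hat F}(\delta,\mathcal{D}(V_0))\ge 5$ and $d_{\hat F}(\delta,u_0)\le 2$. Define $V$ by attaching $1$-handles to $V_0$ along the pairs of caps. Then (V2) holds, and (V3) holds because $N_0$ is even.

Put $X$ in minimal position with $u_1\cup\dots\cup u_m$ on $\hat F$. For each $i\ge 1$, select an arc of $u_i$ in $\hat F_X$ joining two distinct sides $s$ and $t$. After sliding $X$ along $u_i$, we may suppose that $X$ misses $p_i$ and the caps of $a_i$, and that $p_i$ lies in the selected arc. Now $X$ lies on $F$, and $A=\{a_1,\dots,a_m\}\cup X$ is a cut system of $V$.

The arcs of $\alpha_i$ in $F_A$ are the arcs of $u_i$ in $\hat F_X$, except that the selected arc is replaced by three arcs. These form a path from $s$ to $t$ through the two sides of $a_i$. All the arcs are essential in $F_A$, so $\alpha_i$ is in minimal position with $A$. Therefore $\Omega_i$ is obtained from $\Omega_X(u_i)$ by subdividing the edge $st$, or by adding a path from $s$ to $t$ through two new vertices. Both operations preserve $2$-connectedness, which gives (V1).
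\end{proof}

\subsection{Labels of meridians}

\begin{definition}
{\rm
An index $i\in\{1,\dots,m\}$ is a {\it label} of a meridian $d$ of $V$ if either
\begin{itemize}
\item $d\in X\cup\{a_i\}$, or
\item $d\notin A$, and some wave of $d$ separates the two ends of an edge of $\Omega_i$.
\end{itemize}
}
\end{definition}

Note that $i$ is the only label of $a_i$.

\begin{lemma}\label{lem-label}
{\rm (1)} If a wave of $d$ separates a side of $X$ from a side of $X\cup\{a_i\}$, then $i$ is a label of $d$.

{\rm (2)} Every meridian of $V$ has a label.
\end{lemma}

\begin{proof}
(1) By (V1), the two sides are joined by a path in $\Omega_i$ which avoids the base of the wave. The wave separates the ends of some edge of this path.

(2) This is clear for the components of $A$. For any other meridian, take a wave and a side $s$ of $X$ other than its base. The wave separates $s$ from some side, and that side belongs to $X\cup\{a_i\}$ for some $i$. Now apply (1).
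\end{proof}

The point of the next lemma is that one finite set works for all the meridians with a given label.

\begin{lemma}\label{lem-between}
Let $c$ be a curve with $\Omega_i\subset\Omega_A(c)$, and let $\tilde c$ be a lift of $c$. There is a finite set $\mathcal{P}$ of pairs of disjoint geodesics crossing $\tilde c$ with the following property. Every meridian of $V$ with label $i$ has a lift lying between the two members of some pair in $\mathcal{P}$.
\end{lemma}

\begin{proof}
For each edge $\epsilon$ of $\Omega_i$, choose an arc of $c$ representing $\epsilon$, and lift it to a segment $\kappa_\epsilon$ of $\tilde c$. This segment crosses a region $R_\epsilon$ complementary to the preimage of $A$, and ends on two of its boundary geodesics. Let $\mathcal{P}$ consist of these pairs of geodesics.

Let $d$ have label $i$. If $d\in X\cup\{a_i\}$, then a side of $d$ is an end of some edge $\epsilon$, so a member of the corresponding pair is a lift of $d$.

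Otherwise a wave $w$ of $d$ separates the ends of some edge $\epsilon$. Then some lift $\tilde w\subset R_\epsilon$ crosses $\kappa_\epsilon$. Neither end of $\epsilon$ is the base of $w$, so $\tilde w$ misses the two geodesics of the pair, and it separates them in $R_\epsilon$. The lift of $d$ containing $\tilde w$ can leave $R_\epsilon$ only into half-planes bounded by other boundary geodesics. Hence it separates the pair in $\mathbb{H}^2$.
\end{proof}

Conditions (C1)--(C4) are symmetric in the two families of curves. Using $b_j,\beta_j$ in place of $a_i,\alpha_i$, and the same $u_0$ and $\Lambda$, we obtain a second handlebody $W'$ bounded by $F$. It has a cut system $B\supset\{b_1,\dots,b_n\}$ and $2$-connected graphs $\Omega'_j\subset\Omega_B(\beta_j)$. Its meridians have labels in $\{1,\dots,n\}$, and all the results of this section hold for it.

\part{Proof of Theorem \ref{thm-1}}

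\section{Proof of Theorem \ref{thm-1} (1)}\label{sec-retr}

Let $T$ be the product of the Dehn twists about all the $\alpha_i$'s and $\beta_j$'s. By (C2) and Lemma~\ref{lem-inherit}, we can fix an integer $L$ such that the curves $\gamma_{ij}=T^L(c_{ij})$ satisfy
\begin{equation}\label{eqn-omega}
\Omega_i\subset\Omega_A(\gamma_{ij})\quad\text{and}\quad\Omega'_j\subset\Omega_B(\gamma_{ij})
\end{equation}
whenever $i\notin\sigma_j$. Note that $\gamma_{ij}$ misses $a_k$ for $k\ne i$, and misses $b_l$ for $l\ne j$.

Let $\gamma$ be the union of all the curves $\gamma_{ij}$, $e_i^k$, $\bar e_j^k$ and $u_0$. Since $T$ fixes $e_i^k$, $\bar e_j^k$ and $u_0$, condition (C4) shows that $\gamma$ is a multicurve with connected complement. For a positive even integer $N$, put
$$\Phi=T_\gamma^N,\qquad W=\Phi(W'),\qquad M_N=V\cup_F W,\qquad b_j^*=\Phi(b_j).$$
A {\it label} of a meridian $d$ of $W$ means a label of the meridian $\Phi^{-1}(d)$ of $W'$.

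\begin{claim}\label{claim-disjoint}
If $i\in\sigma_j$, then $a_i$ and $b_j^*$ are disjoint, and their union has connected complement.
\end{claim}

\begin{proof}
A component of $\gamma$ which meets $b_j$ is either some $\bar e_j^k$, or some $\gamma_{kj}$ with $k\notin\sigma_j$. All of these miss $a_i$. So the product of the $N$-th powers of the twists about these components takes $a_i\cup b_j$ to $a_i\cup b_j^*$. The claim follows from (C4).
\end{proof}

\begin{claim}\label{claim-meet}
The following holds for every sufficiently large $N$. If a meridian $d$ of $V$ has label $i$, a meridian $d'$ of $W$ has label $j$, and $i\notin\sigma_j$, then $\iota(d,d')>0$.
\end{claim}

\begin{proof}
Fix $(i,j)$ with $i\notin\sigma_j$, and fix a lift $\tilde\gamma$ of $\gamma_{ij}$. By (\ref{eqn-omega}), Lemma~\ref{lem-between} applies to $\tilde\gamma$ for both $V$ and $W'$. It gives finite sets $\mathcal{P}$ and $\mathcal{P}'$, which do not depend on $N$. Take $N$ so large that Lemma~\ref{lem-twist} applies to every choice of one pair from $\mathcal{P}$ and one pair from $\mathcal{P}'$. There are only finitely many $(i,j)$, so one lower bound on $N$ serves for all of them.

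A lift $\tilde d$ of $d$ lies between the members of some pair $\{\ell_1,\ell_2\}\in\mathcal{P}$. A lift $\ell'$ of $\Phi^{-1}(d')$ lies between the members of some pair $\{\ell_1',\ell_2'\}\in\mathcal{P}'$. Let $\psi$ be the lift of $\Phi$ given by Lemma~\ref{lem-twist}.

Each of $\psi(\ell_1')$ and $\psi(\ell_2')$ crosses both $\ell_1$ and $\ell_2$, and hence crosses $\tilde d$. Since $\psi(\ell')$ lies between $\psi(\ell_1')$ and $\psi(\ell_2')$, the geodesic $\tilde d$ crosses $\psi(\ell')$. The latter is a lift of $d'$, so $\iota(d,d')>0$.
\end{proof}

From now on, $N$ is assumed to be as large as Claim~\ref{claim-meet} requires. Let $\Gamma_0$ be the full subcomplex of $\Gamma(F)$ spanned by $a_1,\dots,a_m$ and $b_1^*,\dots,b_n^*$. By the two claims, $a_i$ is adjacent to $b_j^*$ exactly when $i\in\sigma_j$. Hence $\Gamma_0$ is isomorphic to $\Gamma_K$, and $\Gamma_0\simeq\Sigma K$ by Lemma~\ref{lem-dowker}.

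Using Lemma~\ref{lem-label} (2), choose one label for each meridian of $V$ and of $W$. Define $r(d)=a_i$ if $d$ is a meridian of $V$ with chosen label $i$, and $r(d')=b_j^*$ if $d'$ is a meridian of $W$ with chosen label $j$.

\begin{claim}\label{claim-retr}
For any choice of labels, $r$ extends to a simplicial retraction $\Gamma(F)\to\Gamma_0$.
\end{claim}

\begin{proof}
Since $\Gamma_0$ is a flag complex, it is enough to check that adjacent vertices have equal or adjacent images. This is clear for two meridians of the same handlebody. For meridians of different handlebodies, it follows from Claims~\ref{claim-meet} and \ref{claim-disjoint}. Finally, $r$ fixes the vertices of $\Gamma_0$, because each of them has only one label.
\end{proof}

Thus the Heegaard surface $F$ of $M_N$ satisfies (1) of Theorem~\ref{thm-1}.

\section{Proof of Theorem \ref{thm-1} (2)}\label{sec-eye}

We move the subcomplex $\Gamma_0$ by an eyeglass twist in the sense of Freedman and Scharlemann \cite{FS}. Fix $i$ and $j$ with $i\in\sigma_j$, and put $a=a_i$ and $b=b_j^*$. Let $\omega$ be a band sum of $a$ and $b$, so that $a$, $b$ and $\omega$ bound a pair of pants. By Claim~\ref{claim-disjoint}, these three curves form a multicurve. Put
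$$\eta=T_aT_bT_\omega^{-1}.$$
The curve $a$ bounds a disk in $V$, and $b\cup\omega$ bounds an annulus in $V$. Twisting along this disk and this annulus extends $\eta$ over $V$. By symmetry, $\eta$ also extends over $W$. So $\eta$ acts on $\Gamma(F)$, and it fixes the vertices $a$ and $b$.

\begin{claim}\label{claim-eye}
If $|k|\ge 3$, then $\eta^k(a_l)$ has a label in $\sigma_j$ for every $l\in\{1,\dots,m\}$.
\end{claim}

\begin{proof}
Put $d=\eta^k(a_l)$. If $l\in\sigma_j$, then $d$ is disjoint from $\eta^k(b)=b$. By Claim~\ref{claim-meet}, every label of $d$ lies in $\sigma_j$.

Suppose that $l\notin\sigma_j$, so that $l\ne i$ and $\iota(a_l,b)>0$. We use the inequality
$$\iota\Big(\prod_s T_{c_s}^{k_s}(x),\,y\Big)\ \ge\ \sum_s(|k_s|-2)\,\iota(x,c_s)\,\iota(y,c_s)-\iota(x,y),$$
which holds for any multicurve $\bigcup_s c_s$ and curves $x,y$ \cite[Lemma 4.2]{Iv}. With $x=y=a_l$, it gives $\iota(d,a_l)>0$. Put $d$ in minimal position with $A$. Then $d$ misses $a$ and meets $A'=A\setminus\{a\}$.

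Let $F'$ be obtained by cutting $F$ along $a$ and capping off. The curves $b$ and $\omega$ are isotopic on $F'$, so $d$ is isotopic to $a_l$ on $F'$. In particular, $d$ can be isotoped off $A'$ on $F'$. Therefore $d$ and $A'$ form a bigon on $F'$ whose interior misses $d\cup A'$.

This bigon contains a cap, because $d$ and $A'$ are in minimal position on $F$. So its boundary arc on $d$ is a wave which cuts off one or both sides of $a$, and no other side. This wave separates a side of $a_i$ from a side of $X$. By Lemma~\ref{lem-label} (1), $d$ has the label $i\in\sigma_j$.
\end{proof}

In the definition of $r$, let us choose a label in $\sigma_j$ for each meridian of $V$ which has one. Put $\zeta=\eta^3$. By Claim~\ref{claim-eye}, for $k\ne 0$ the map $r\circ\zeta^k$ sends $\Gamma_0$ into the full subcomplex spanned by $\{a_l\mid l\in\sigma_j\}$ and $b_1^*,\dots,b_n^*$. This subcomplex is a cone with apex $b$. Hence $r\circ\zeta^k|_{\Gamma_0}$ is the identity for $k=0$, and is null-homotopic for $k\ne 0$.

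For $q\ge 1$, consider the homomorphism
$$\bigoplus_{k\in\mathbb{Z}}H_q(\Gamma_0)\longrightarrow H_q(\Gamma(F)),\qquad (z_k)\longmapsto\sum_k\zeta^k_*(z_k).$$
Applying $(r\circ\zeta^{-l})_*$ to the image of $(z_k)$ recovers $z_l$. So this homomorphism is injective. All the maps involved fix the vertex $a$, and the same argument applies to $\pi_q(\cdot,a)$ for $q\ge 2$. Thus $F$ satisfies (2) of Theorem~\ref{thm-1}.

\section{Heegaard genus and hyperbolicity of $M_N$}\label{sec-hyp}

\begin{claim}\label{claim-genus}
The Heegaard genus of $M_N$ is $g$.
\end{claim}

\begin{proof}
Since $N$ is even, $\Phi$ acts trivially on $H_1(F;\mathbb{Z}/2)$. By (V3), both $V$ and $W$ have kernel $\Lambda$. So $H_1(M_N;\mathbb{Z}/2)\cong H_1(F;\mathbb{Z}/2)/\Lambda$ has dimension $g$, and $M_N$ has no Heegaard surface of smaller genus.
\end{proof}

Let $E$ be the exterior of the link $\gamma$ in $V\cup_F W'$, and put $F_\gamma=F\cap E$. The manifold $M_N$ is the Dehn filling of $E$ along the slopes $1/N$, taken with respect to the framing given by $F$ and a suitable sign convention. We show that $E$ is hyperbolic. The curves $u_0$, $e_i^k$ and $\bar e_j^k$ were included in $\gamma$ for this purpose.

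\begin{lemma}\label{lem-rigid}
Suppose that $\pi_1(V)$ acts without inversions on a simplicial tree, with trivial or cyclic edge stabilizers. If the element represented by each component of $\gamma$ fixes a vertex, then $\pi_1(V)$ fixes a vertex. The same holds for $\pi_1(W')$.
\end{lemma}

\begin{proof}
We treat $V$, the case of $W'$ being symmetric. Put $G_0=\pi_1(V_0)$.

Suppose that $G_0$ fixes no vertex. By \cite[Proposition 2.3.1]{CS}, $V_0$ contains a two-sided incompressible surface which is not boundary-parallel and whose fundamental group fixes an edge. The same proposition allows us to take it disjoint from $u_0$, since $u_0$ fixes a vertex. This surface is a disk or an annulus. If it is an annulus, a boundary compression gives a meridian disjoint from its boundary. In either case $d_{\hat F}(u_0,\mathcal{D}(V_0))\le 2$, contrary to (V2). Hence $G_0$ fixes a vertex $o$.

Fix $i$. Let $\theta\subset\hat F$ be the union of the two caps of $a_i$ and the three arcs coming from $e_i^1,e_i^2,e_i^3$. It is homotopy equivalent to a theta graph. By (C4), the complement of $\theta$ is connected and contains $u_0$, so it is not a disk. Therefore $\pi_1(\theta)$ injects into $\pi_1(\hat F\setminus u_0)$. By (V2) and the loop theorem, the latter group injects into $G_0$.

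Using a base point in a cap of $a_i$, joined to the base point of $V_0$ by a path in $V_0$, we can write the three curves as
$$e_i^1=z_i,\qquad e_i^2=vz_i,\qquad e_i^3=wz_i,$$
where $v,w\in G_0$ generate the image of $\pi_1(\theta)$. In particular, $\langle v,w\rangle$ is not cyclic.

Suppose that $z_i$ does not fix $o$, and let $o'$ be the fixed vertex of $z_i$ nearest to $o$. Each of $v$, $z_i$ and $vz_i$ fixes a vertex, so $v$ and $z_i$ have a common fixed vertex \cite[Section I.6.5]{Se}. As $v$ also fixes $o$, it fixes the segment $[o,o']$. The same is true of $w$. Thus $\langle v,w\rangle$ fixes an edge, a contradiction.

So every $z_i$ fixes $o$. Since $G_0$ and $z_1,\dots,z_m$ generate $\pi_1(V)$, the lemma follows.
\end{proof}

\begin{claim}\label{claim-annuli}
$F_\gamma$ is incompressible in $V$, and every incompressible annulus in $V$ with boundary in $F_\gamma$ is parallel into $F$. The same holds for $W'$.
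\end{claim}

\begin{proof}
A compressing disk for $F_\gamma$, or an annulus as in the statement, is dual to a splitting of $\pi_1(V)$ over a trivial or cyclic group. Each component of $\gamma$ is conjugate into a vertex group, so the splitting is trivial by Lemma~\ref{lem-rigid}. This is impossible for an essential disk. For an annulus, it means that the annulus separates, and that its fundamental group surjects onto that of one complementary piece. That piece is then a solid torus in which the annulus is longitudinal, so the annulus is boundary-parallel.
\end{proof}

\begin{claim}\label{claim-hyp}
The interior of $E$ has a complete hyperbolic metric of finite volume.
\end{claim}

\begin{proof}
The incompressible surface $F_\gamma$ cuts $E$ into two handlebodies, so $E$ is irreducible.

Let $Q$ be an incompressible torus in $E$, isotoped to meet $F_\gamma$ minimally. A handlebody contains no incompressible torus, so $F_\gamma$ cuts $Q$ into incompressible annuli. By Claim~\ref{claim-annuli}, each of them is parallel to an annulus in $F$. By minimality, that annulus in $F$ contains a component of $\gamma$.

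No two components of $\gamma$ are isotopic. So each of these annuli in $F$ contains exactly one component, and consecutive annuli of $Q$ give the same component. It follows that $Q$ can be isotoped into a collar of the corresponding torus of $\partial E$. Hence $Q$ is boundary-parallel.

Finally, $E$ has more than three boundary tori, and an orientable Seifert fibered space with this property contains an essential torus. So $E$ is not Seifert fibered. The claim now follows from Thurston's hyperbolization theorem for Haken manifolds \cite{Th}.
\end{proof}

By Thurston's hyperbolic Dehn surgery theorem \cite{Th}, $M_N$ is hyperbolic for all large $N$, and the cores of the filling tori are geodesics whose lengths tend to $0$ as $N\to\infty$. Hence infinitely many of the manifolds $M_N$ are distinct. Together with Claim~\ref{claim-genus} and Sections~\ref{sec-retr} and \ref{sec-eye}, this establishes Theorem~\ref{thm-1}.

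\part{Proof of Theorem \ref{thm-2} and Corollary \ref{cor-3}}

\section{Homotopy retracts of disk complexes}

\begin{proof}[Proof of the \lq\lq only if\rq\rq\ part of Theorem~\ref{thm-2}]
Let $V\cup_F W$ be a Heegaard splitting of genus at least $2$. Since $\mathcal{D}(V)$ and $\mathcal{D}(W)$ are contractible, Lemma~\ref{lem-susp} gives $\Gamma(F)\simeq\Sigma Z$ for some $Z$. If $Z$ is empty, then every connected homotopy retract of $\Gamma(F)$ is contractible. Otherwise $\Gamma(F)$ is homotopy equivalent to a reduced suspension, and so has a comultiplication $\nu$.

Let $s:X\to\Gamma(F)$ and $\rho:\Gamma(F)\to X$ satisfy $\rho\circ s\simeq{\rm id}$. We may take both maps to be pointed. After composing $\rho$ with a pointed homotopy inverse of $\rho\circ s$, we may take the homotopy to be pointed as well. Then $(\rho\vee\rho)\circ\nu\circ s$ makes $X$ a co-H-space.
\end{proof}

\begin{proof}[Proof of the \lq\lq if\rq\rq\ part of Theorem~\ref{thm-2}]
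Let $X$ be a finite connected co-H-space. By \cite{Ga}, the evaluation map from the suspension of the loop space of $X$ to $X$ has a homotopy section. By \cite{Mi}, this loop space is homotopy equivalent to a simplicial complex $K'$. Since $X$ is compact, the section $X\to\Sigma K'$ has image in $\Sigma K$ for some non-empty finite subcomplex $K\subset K'$. Thus $X$ is a homotopy retract of $\Sigma K$. It remains to apply Theorem~\ref{thm-1} to $K$.
\end{proof}

\section{Surfaces of topological index $2$}

\begin{proof}[Proof of Corollary~\ref{cor-3}]
For $2\le q\le d$, let $K_q$ be a finite connected simplicial complex whose only possibly non-zero reduced homology group is $A_q$, in degree $q-1$. Then $\Sigma K_q$ is simply connected, and the Hurewicz theorem gives
$$\pi_q(\Sigma K_q)\cong H_q(\Sigma K_q)\cong A_q.$$
Let $K$ be the disjoint union of the $K_q$'s, a triangulation of $\mathbb{CP}^2$, and a point. Let $F$ be given by Theorem~\ref{thm-1}.

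(1) The complex $\Gamma(F)$ is connected, since it contains an edge joining $\mathcal{D}(V)$ to $\mathcal{D}(W)$. It has the homotopy type of a suspension, so its fundamental group is free. As $K$ is disconnected, Theorem~\ref{thm-1} (2) shows that $H_1(\Gamma(F))$ has infinite rank. So the free group has infinite rank, and $F$ has topological index $2$.

(2) Each component of $K$ is a retract of $K$. Hence $\Sigma K_q$ is a homotopy retract of $\Gamma(F)$, which gives the required summands.

(3) In the same way, $\Sigma\mathbb{CP}^2$ is a homotopy retract of $\Gamma(F)$. Therefore the Steenrod square
$$Sq^2:H^3(\Gamma(F);\mathbb{Z}/2)\longrightarrow H^5(\Gamma(F);\mathbb{Z}/2)$$
is non-zero. On the other hand, $Sq^2$ vanishes on every wedge of Moore spaces, since the reduced cohomology of a Moore space lies in two consecutive degrees.
\end{proof}

\end{document}
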